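# Optimal Error Exponents of Change-Point Tests for Long-Range Dependent Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal error exponents for testing a constant mean in long-range dependent Gaussian noise, and we show that ranks attain them. The exponents are given by an explicit Green function. A single distribution-free functional of the Wilcoxon change-point process attains the Neyman–Pearson exponents against all mean functions of bounded variation at once. We also obtain the exact Bahadur slopes of the Wilcoxon and CUSUM tests, whose Pitman relative efficiency is known to be 1. If the change is in the middle of the sample, or if its location is known, the Wilcoxon test is strictly more efficient than the CUSUM test against every fixed shift, and it becomes fully efficient as the shift grows. For i.i.d. Gaussian data its efficiency tends to 0 in the same limit.

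## 1. Introduction

For independent observations, robustness has a price: a rank test protects against outliers, but it loses power when the data are Gaussian. The corresponding comparison for change-point tests is well understood; see Praagman (1988) and Csörgő and Horváth (1997). Much less is known when the observations are long-range dependent (LRD).

The null distributions of the CUSUM test and the Wilcoxon change-point test for LRD data were found by Horváth and Kokoszka (1997) and by Dehling, Rooch and Taqqu (2013). Dehling, Rooch and Taqqu (2017) then showed that, for Gaussian data, the two tests have the same power against local alternatives. Beran (1991) had observed a similar effect for M-estimators. Tewes (2017) and Betken and Wendler (2022) extended the local analysis to further statistics. These results compare given tests under shrinking shifts. They do not say how well the best test performs, nor whether ranks lose anything when the shift is not small.

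We answer both questions for Gaussian data.

1. We bound the power of every test by an explicit quantity (Section 2). The CUSUM test falls short of this bound, by an unbounded factor as the memory becomes stronger.
2. One rank test attains the optimal error exponents against all alternatives simultaneously (Theorem 4.1). This is the main result.
3. Against fixed shifts, the Wilcoxon test strictly outperforms the CUSUM test if the location is known or central. A simple modification does so at all locations (Theorem 5.2).

Our test follows the scheme of Hoeffding (1965), in the smoothed form of Zeitouni and Gutman (1991). For independent data, Hájek (1974) proved that ranks are Bahadur sufficient when the marginal distribution is unknown. Under long memory, they lose nothing even against tests which know the marginal distribution. That large deviations of a strongly correlated Gaussian field arise from a slowly varying shift, at a cost given by a Dirichlet form, goes back to Bolthausen and Deuschel (1993). We also use Borell's inequality, M. Riesz's Green function, and the two-point rearrangement of Baernstein and Taylor (1976).

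We observe $X_i=\mu_i+\xi_i$, $1\le i\le n$. Here $(\xi_i)$ is a stationary Gaussian process with mean 0 and variance 1, which satisfies the following conditions for some $0<D<1$.

**(A1)** The autocovariance function is $\rho(k)=k^{-D}L(k)$, with $L$ slowly varying.

**(A2)** There is a spectral density $f$, with $\rho(k)=\int_{-\pi}^{\pi}e^{ikx}f(x)\,dx$, which is bounded away from 0 and regularly varying at 0 with index $D-1$.

Fractional Gaussian noise with Hurst parameter $1-D/2$ is an example. Condition (A2) is needed only to show that no test does better than ours. As in the paper of Dehling, Rooch and Taqqu (2017), $\rho$ is taken as known. Put
$$
d_n^2=\operatorname{Var}\sum_{i=1}^n\xi_i,\qquad a_n=\frac{n^2}{d_n^2}\sim\frac{\kappa}{\rho(n)},\qquad \kappa=\frac{(1-D)(2-D)}2 .
$$
Thus $a_n$ is regularly varying with index $D$.

We test the hypothesis $H:\mu_1=\dots=\mu_n$ against the alternatives
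$$
A_m:\quad \mu_i=\mu+m(i/n),
$$
where $m$ has bounded variation on $[0,1]$. A shift of height $h$ at time $[n\tau]$ corresponds to $m=h1_{(\tau,1]}$, and we call this alternative $A_{\tau,h}$. The CUSUM test and the Wilcoxon change-point test reject for large values of $\|C_n\|_\infty$ and $\|W_n\|_\infty$, where
$$
C_n(\lambda)=\frac1{n^2}\sum_{i\le[n\lambda]}\sum_{j>[n\lambda]}(X_j-X_i),\qquad
W_n(\lambda)=\frac1{n^2}\sum_{i\le[n\lambda]}\sum_{j>[n\lambda]}\Big(1_{\{X_i\le X_j\}}-\frac12\Big).
$$

We measure a small probability $p$ by its exponent
$$
\mathrm e_n(p)=-2a_n^{-1}\log p .
$$
A test statistic has *slope* $s$ at an alternative if its p-value $\pi_n$ satisfies $\mathrm e_n(\pi_n)\to s$ in probability; see Bahadur (1971). The *Bahadur efficiency* of a test with slope $s_1$ with respect to a test with slope $s_2$ is $(s_1/s_2)^{1/D}$. This is the limiting ratio of the sample sizes that the second and the first test need to reach the same small p-value.

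## 2. Power of an Arbitrary Test

Write $L^2=L^2(0,1)$, and let $L^2_0$ be its quotient by the constants. Let $K$ be the positive operator on $L^2$ with kernel $\kappa|t-s|^{-D}$. The Fourier transform of $\kappa|t|^{-D}$ is $b_D|x|^{D-1}$, where
$$
b_D=\Gamma(3-D)\sin(\pi D/2).
$$
We identify vectors in $\mathbb R^n$ with functions that are constant on the intervals $((i-1)/n,i/n]$. Let $\Sigma_n$ be the covariance matrix of $(\xi_1,\dots,\xi_n)$. Let $K_n$ be the operator with kernel $a_n\rho(\lceil nt\rceil-\lceil ns\rceil)$, which acts on vectors as $(a_n/n)\Sigma_n$.

**Lemma 2.1.** *We have $K_n\to K$ and $K_n^{1/2}\to K^{1/2}$ in operator norm. In particular, $K^{1/2}$ is compact.*

*Proof.* By (A1), the kernels converge uniformly on $|t-s|\ge\delta$. By Karamata's theorem, the integral of the absolute value of either kernel over $\{s:|t-s|<\delta\}$ is at most $C\delta^{1-D}$ for large $n$, uniformly in $t$. Schur's test gives $K_n\to K$. The square root is norm continuous, and $K_n^{1/2}$ has finite rank. $\square$

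We define the *information* of $\psi\in L^2_0$ by
$$
I(\psi)=\sup\Big\{\langle w,\psi\rangle^2:\ w\in L^2,\ \int w=0,\ \langle w,Kw\rangle\le1\Big\}, \tag{1}
$$
and we put $B_r=\{\psi\in L_0^2:I(\psi)\le r^2\}$ and $I_1(\lambda)=I(1_{(\lambda,1]})$.

Let $\dot H$ be the homogeneous Sobolev space of those $u\in L^{2/D}(\mathbb R)$ for which
$$
\mathcal E(u)=C_D\iint_{\mathbb R^2}\frac{(u(t)-u(s))^2}{|t-s|^{2-D}}\,ds\,dt<\infty .
$$
The constant $C_D$ is chosen so that $\mathcal E(u)=(2\pi b_D)^{-1}\int|x|^{1-D}|\hat u(x)|^2dx$.

**Lemma 2.2.** *(i) With equalities understood in $L_0^2$,*
$$
I(\psi)=\min\{\|u\|_2^2:K^{1/2}u=\psi\}=\min\{\mathcal E(u):u\in\dot H,\ u|_{(0,1)}=\psi\}.
$$
*Hence $\sqrt I$ is a Hilbert norm on $\mathcal H=\{I<\infty\}$, and each $B_r$ is compact in $L^2_0$.*

*(ii) If $\psi(t)-\psi(s)\ge z>0$ for almost all $s<\lambda<t$, then $I(\psi)\ge z^2I_1(\lambda)$.*

*Proof.* (i) Let $R$ be a bounded operator from a Hilbert space into $L^2$ with $RR^*=K$. Then $\langle w,Kw\rangle=\|R^*w\|^2$. The Riesz representation theorem shows that $I(\psi)$ is the least value of $\|u\|^2$ for which $Ru-\psi$ is orthogonal to all functions of mean zero. Apply this to $R=K^{1/2}$ and to the restriction map from $(\dot H,\mathcal E)$ to $L^2$.

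(ii) Let $u$ be a minimal extension of $\psi$, and let $c$ be its essential supremum on $(0,\lambda)$. Truncate $u$ to $[c,c+z]$, and subtract a constant to remain in $L^{2/D}$. This does not increase $\mathcal E$, and the result equals $z1_{(\lambda,1]}$ in $L^2_0$. $\square$

The information can be computed in closed form. Define
$$
\mathcal G(s,t)=\frac{1}{2^{1+D}\,\Gamma(\frac{1+D}2)^2}\int_0^{4s(1-s)t(1-t)}\frac{y^{(D-1)/2}}{\sqrt{y+(t-s)^2}}\,dy .
$$
This is the Green function of $(-\Delta)^{(1+D)/2}$ on $(0,1)$; see Riesz (1938) and Blumenthal, Getoor and Ray (1961). In other words, it is the reproducing kernel of the space $V$ of continuous functions $v$ that vanish outside $(0,1)$ and satisfy
$$
\|v\|_V^2=\frac1{2\pi}\int|x|^{1+D}|\hat v(x)|^2dx<\infty .
$$
The space $C_c^\infty(0,1)$ is dense in $V$.

**Theorem 2.3.** *Let $m$ have bounded variation. Then*
$$
I(m)=\frac1{b_D}\iint\mathcal G(s,t)\,dm(s)\,dm(t).
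$$
*In particular,*
$$
I_1(\tau)=c_D\big(\tau(1-\tau)\big)^D,\qquad \frac1{c_D}=D\,\Gamma\Big(\frac{1+D}2\Big)^2\,\Gamma(3-D)\sin\frac{\pi D}2. \tag{2}
$$
*Moreover, let $m_n=(m(i/n))_{i\le n}$ and $J_n=\min_c\,(m_n-c\mathbf 1)^T\Sigma_n^{-1}(m_n-c\mathbf 1)$. Then $\limsup J_n/a_n\le I(m)$.*

*Proof.* For $w$ of mean zero, put $v(t)=\int_t^1w$ on $[0,1]$. Then $\langle w,m\rangle=\int v\,dm$ and $\langle w,Kw\rangle=b_D\|v\|_V^2$. So
$$
I(m)=\sup\Big\{\Big(\int v\,dm\Big)^2: v\in V,\ b_D\|v\|_V^2\le1\Big\}. \tag{3}
$$
The reproducing property gives the first formula. Evaluating $\mathcal G(\tau,\tau)$ gives (2).

By the finite-dimensional version of Lemma 2.2(i), there is a vector $w_n=(w_{nj})$ of mean zero with $\langle w_n,K_nw_n\rangle=1$ and $\langle w_n,m_n\rangle^2=J_n/a_n$. Put
$$
v_n(t)=\int_t^1w_n,\qquad P_n(x)=\frac1n\sum_jw_{nj}e^{-ijx/n},\qquad f_n(x)=\frac{a_n}n f\Big(\frac xn\Big).
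$$
Then
$$
\int_{-\pi n}^{\pi n}|P_n(x)|^2f_n(x)\,dx=1. \tag{4}
$$
By (A2) and the usual Abelian theorem, $d_n^2\sim2\pi nf(1/n)/b_D$. Hence $f_n(x)\to b_D|x|^{D-1}/(2\pi)$ for $x\neq0$. Potter's bounds and $\inf f>0$ give $f_n(x)\ge c(1+|x|)^{D/2-1}$ for $|x|\le\pi n$ and large $n$.

Let $s,t$ be multiples of $1/n$. Parseval's identity, the Cauchy–Schwarz inequality and (4) yield
$$
|v_n(t)-v_n(s)|^2\le C\int_{\mathbb R}\min\Big(|t-s|,\frac\pi{|x|}\Big)^2(1+|x|)^{1-D/2}dx\le C|t-s|^{D/2}.
$$
Thus every subsequence has a further subsequence along which $v_n$ converges uniformly to a continuous function $v$ with $v(0)=v(1)=0$. Along it, $|P_n(x)|\to|x\hat v(x)|$, and Fatou's lemma in (4) gives $b_D\|v\|_V^2\le1$. Summation by parts shows that $\langle w_n,m_n\rangle\to\int v\,dm$. Now apply (3). $\square$

**Theorem 2.4.** *Consider any sequence of tests, with sizes $\alpha_n$ and powers $\beta_n$.*

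*(i) If $\alpha_n\to\alpha\in(0,1)$, then under $A_{\tau,h_n}$ with $h_n=c\,d_n/n$,*
$$
\limsup\beta_n\le\Phi\Big(\Phi^{-1}(\alpha)+|c|\sqrt{I_1(\tau)}\Big).
$$
*This bound cannot be improved, even among rank tests.*

*(ii) If $\liminf\mathrm e_n(\alpha_n)\ge r^2$ with $r>0$, then under $A_m$,*
$$
\limsup\mathrm e_n(1-\beta_n)\le\Big(\sqrt{I(m)}-r\Big)_+^2,
$$
*and $\beta_n\to0$ if $r^2>I(m)$. Consequently, no test has a slope larger than $I(m)$.*

*Proof.* Apply the Neyman–Pearson lemma to $A_m$ and the closest constant mean. This gives
$$
\Phi^{-1}(\beta_n)\le\Phi^{-1}(\alpha_n)+\sqrt{J_n}.
$$
In (i) the last term is multiplied by $|h_n|=|c|a_n^{-1/2}$, with $m=1_{(\tau,1]}$. The bounds now follow from Theorem 2.3 and $\log\Phi(-x)\sim-x^2/2$. For the statement on slopes, use the test $\{\mathrm e_n(\pi_n)\ge r^2\}$, whose size is at most $e^{-a_nr^2/2}$.

For sharpness in (i) we use Dehling, Rooch and Taqqu (2017, Section 3). Under $A_{\tau,h_n}$,
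$$
2\sqrt\pi\,\frac n{d_n}W_n(\lambda)\ \xrightarrow{\mathcal D}\ \lambda Z(1)-Z(\lambda)+c\,\phi_\tau(\lambda) \tag{5}
$$
as processes. Here $Z$ is standard fractional Brownian motion with Hurst parameter $1-D/2$, and $\phi_\tau(\lambda)=\min(\lambda,\tau)-\lambda\tau$. Let $w$ be a step function of mean zero, with jumps $\gamma_j$ at $\lambda_j$. By (5), the normalized statistic $\sum_j\gamma_jW_n(\lambda_j)$ is asymptotically normal with mean $c\langle w,1_{(\tau,1]}\rangle$ and variance $\langle w,Kw\rangle$. Such $w$ approach the supremum in (1). $\square$

## 3. Large Deviations of the Wilcoxon Change-Point Process

Let $g(z)=\Phi(z/\sqrt2)-\frac12$. This function is odd and increasing, and it is concave on $[0,\infty)$. For $\psi\in L_0^2$ define
$$
\mathcal W\psi(\lambda)=\int_0^\lambda\int_\lambda^1g\big(\psi(t)-\psi(s)\big)\,dt\,ds .
$$
For example, $\mathcal W(h1_{(\tau,1]})=g(h)\phi_\tau$. Since $g$ is odd,
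$$
\mathcal W\psi(\lambda)=\int_\lambda^1\varrho_\psi(t)\,dt,\qquad \varrho_\psi(t)=\int_0^1g\big(\psi(t)-\psi(s)\big)\,ds. \tag{6}
$$

**Lemma 3.1.** *The map $\mathcal W:L^2_0\to C[0,1]$ is continuous and injective.*

*Proof.* Continuity holds because $g$ is Lipschitz. If $\mathcal W\psi_1=\mathcal W\psi_2$, then $\varrho_{\psi_1}=\varrho_{\psi_2}$ almost everywhere. With $\Delta_i(s,t)=\psi_i(t)-\psi_i(s)$ we obtain
$$
0=\int_0^1(\varrho_{\psi_1}-\varrho_{\psi_2})(\psi_1-\psi_2)=\frac12\iint\big(g(\Delta_1)-g(\Delta_2)\big)(\Delta_1-\Delta_2).
$$
As $g$ is strictly increasing, $\Delta_1=\Delta_2$ almost everywhere. $\square$

The next theorem is a large deviation principle for $W_n$ with speed $a_n$. Distances are taken in the supremum norm. The case $m=0$ is the hypothesis.

**Theorem 3.2.** *Under $A_m$, the following holds for every $\delta>0$.*

*(i) For every $r>0$ and all large $n$,*
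$$
P\Big(\operatorname{dist}\big(W_n,\mathcal W(m+B_r)\big)>\delta\Big)\le e^{-a_nr^2/2}.
$$

*(ii) For every $\psi\in\mathcal H$,*
$$
\limsup\mathrm e_n\Big(P\big(\|W_n-\mathcal W(m+\psi)\|_\infty<\delta\big)\Big)\le I(\psi).
$$

*Proof.* Let $F_n$ be the set of $x\in\mathbb R^n$ with
$$
\max_{k\le n}\sup_y\Big|\sum_{i\le k}\big(1_{\{x_i\le y\}}-\Phi(y)\big)\Big|\le\epsilon_nn .
$$
The process $(\xi_i)$ is ergodic. By the Glivenko–Cantelli theorem, we can therefore choose $\epsilon_n\to0$ so that $P(\xi\in F_n)\to1$, where $\xi=(\xi_1,\dots,\xi_n)$.

We first prove a deterministic statement:

$(*)$ *If $x^n\in F_n$ and $y^n\to\psi$ in $L^2$, then the process $W_n$ computed from the vector $x^n+y^n$ converges uniformly to $\mathcal W\psi$.*

The empirical measure of the points $(i/n,x_i^n)$ converges weakly to the product of Lebesgue measure and $N(0,1)$. Fix $\lambda\in(0,1)$. If $\psi$ is continuous, it follows that the empirical law of $x_i^n+\psi(i/n)$, $i\le n\lambda$, converges to $\lambda^{-1}\int_0^\lambda N(\psi(s),1)\,ds$.

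Changing the added vector changes this law, in the bounded Lipschitz metric, by at most $C_\lambda$ times the $L^1$ distance of the two vectors. Approximating $\psi$ by continuous functions, we get the same limit for $x_i^n+y_i^n$ and general $\psi$. The same argument applies to $i>n\lambda$. Both limit laws are continuous, so $W_n(\lambda)\to\mathcal W\psi(\lambda)$. The convergence is uniform because $|W_n(\lambda)-W_n(\lambda')|\le|\lambda-\lambda'|+1/n$. This proves $(*)$.

(i) The Cameron–Martin ball of $\xi$ with radius $r\sqrt{a_n}$ is $U_n=\{K_n^{1/2}u:\|u\|_2\le r\}$. Once $P(\xi\in F_n)\ge1/2$, the Gaussian isoperimetric inequality (Borell, 1975) gives
$$
P(\xi\notin F_n+U_n)\le1-\Phi(r\sqrt{a_n})\le e^{-a_nr^2/2}.
$$
By Lemmas 2.1 and 2.2, every sequence of elements of $U_n$ has a subsequence converging in $L^2$ to an element of $B_r$. Also $m_n\to m$ in $L^2$. By $(*)$, the distance in (i) tends to 0 uniformly over $\xi\in F_n+U_n$.

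(ii) Write $\psi=K^{1/2}u$ with $\|u\|_2^2=I(\psi)$, and put $y^n=K_n^{1/2}u$. Then $y^n\to\psi$, and the Cameron–Martin norm of $y^n$ is at most $\sqrt{a_nI(\psi)}$. For large $n$ the Neyman–Pearson lemma gives
$$
P(\xi\in F_n+y^n)\ge\Phi\big(-\sqrt{a_nI(\psi)}\big).
$$
By $(*)$, this event is contained in the event in (ii) for large $n$. $\square$

## 4. Optimal Rank Tests

By a diagonal argument, there is a sequence $\delta_n\to0$, depending only on $\rho$, with the following property. For every rational $r>0$, Theorem 3.2(i) with $m=0$ and $\delta=\delta_n$ holds for all large $n$. Any larger sequence tending to 0 has the same property. Define
$$
T_n=\inf\{I(\psi):\ \|W_n-\mathcal W\psi\|_\infty\le\delta_n\},
$$
with $\inf\emptyset=\infty$. This is the least information of a mean function that could have produced the observed ranks.

**Theorem 4.1.** *Let $r>0$. The test that rejects when $T_n>r^2$ satisfies*
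$$
\liminf\mathrm e_n\big(P_H(T_n>r^2)\big)\ge r^2 .
$$
*For every $m$ of bounded variation with $I(m)>r^2$,*
$$
\lim\mathrm e_n\big(P_{A_m}(T_n\le r^2)\big)=\Big(\sqrt{I(m)}-r\Big)^2 .
$$
*Thus it attains the bound of Theorem 2.4(ii) for all alternatives simultaneously. Moreover, $T_n$ has the optimal slope $I(m)$ at every $A_m$.*

*Proof.* By compactness, $T_n\le r^2$ if and only if $\operatorname{dist}(W_n,\mathcal W(B_r))\le\delta_n$. The first assertion follows from the choice of $\delta_n$, applied to rational numbers below $r$.

Let $0<r'<\sqrt{I(m)}-r$. By the triangle inequality in $\mathcal H$, the compact sets $B_r$ and $m+B_{r'}$ are disjoint. By Lemma 3.1, their images under $\mathcal W$ are disjoint compact sets, at a distance $3\delta>0$. For large $n$, the event $\{T_n\le r^2\}$ therefore implies
$$
\operatorname{dist}\big(W_n,\mathcal W(m+B_{r'})\big)>\delta .
$$
By Theorem 3.2(i), its probability under $A_m$ is at most $e^{-a_nr'^2/2}$. Let $r'$ increase to $\sqrt{I(m)}-r$. The reverse inequality is Theorem 2.4(ii).

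Finally, let $r^2<I(m)$. With probability tending to 1 we have $T_n>r^2$, and then $\pi_n\le P_H(T_n>r^2)$. Together with Theorem 2.4(ii), this identifies the slope. $\square$

**Remark 4.2.** (i) The alternatives include multiple changes and gradual trends. The test needs no knowledge of their form.

(ii) Ranks are invariant under increasing transformations. So the theorem also holds for observations $G(\mu_i+\xi_i)$ with an unknown, strictly increasing $G$.

(iii) Consider instead $X_i=\mu_i+G(\xi_i)$ with $G$ strictly increasing, under $A_{\tau,h}$. Let $p=P(G(\xi')\le G(\xi'')+h)\in(0,1)$ for independent standard normal $\xi',\xi''$, and put $z=\sqrt2\,\Phi^{-1}(p)$. By ergodicity, $W_n\to g(z)\phi_\tau$ in probability. The proof above then gives $\mathrm e_n(\pi_n)\ge z^2I_1(\tau)-o_P(1)$. Gaussian data with shift $z$ have the same $p$, so no test can guarantee more over all $G$ and $h$ with this value of $p$. We make no claim of optimality at an individual nonlinear $G$ in this model.

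The statistic $T_n$ requires an optimization, and $\delta_n$ is not explicit. For a single change there is an optimal statistic in closed form.

Fix $0<\eta<1/2$. For $\lambda\in[\eta,1-\eta]$ and a power $N$ of 2, divide each of $[0,\lambda]$ and $[\lambda,1]$ into $N$ equal intervals. For a function $w$ and an interval $E=[a,b]$, put $w_E=(w(a)-w(b))/(b-a)$. For $w=W_n$ this is, up to rounding, the average of the centered ranks in the block $E$, divided by $n$. Define
$$
\gamma_{N,\lambda}(w)=\min_{E\subset[\lambda,1]}w_E-\max_{E\subset[0,\lambda]}w_E,\qquad
S_N(w)=\sup_{\lambda,\ \pm}\ \big(\lambda(1-\lambda)\big)^{D/2}g^{-1}\big(\gamma_{N,\lambda}(\pm w)\big).
$$
We set $g^{-1}=\pm\infty$ outside $(-\frac12,\frac12)$. Thus $S_N$ compares the lowest block on one side of $\lambda$ with the highest block on the other.

**Theorem 4.3.** *Let $N_n\to\infty$ and $N_n=o(n/d_n)$. Then $S_{N_n}(W_n)$ has the optimal slope $h^2I_1(\tau)$ at $A_{\tau,h}$, for all $h\ne0$ and $\tau\in[\eta,1-\eta]$.*

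*Proof.* Each $w_E$ is the average of the values for the two halves of $E$. So $\gamma_{N,\lambda}$ and $S_N$ decrease with $N$.

Let $y>0$ and $r^2<c_Dy^2$. We claim that $S_N<y$ on $\mathcal W(B_r)$ for some $N$. Suppose not. By compactness, monotonicity in $N$ and the symmetry of $B_r$, there are then $\psi\in B_r$ and $\lambda\in[\eta,1-\eta]$ such that
$$
\gamma_{N,\lambda}(\mathcal W\psi)\ge g(z)\quad\text{for all }N,\qquad z=y\big(\lambda(1-\lambda)\big)^{-D/2}.
$$
By (6) and Lebesgue's differentiation theorem, $\varrho_\psi(t)-\varrho_\psi(s)\ge g(z)$ for almost all $s<\lambda<t$.

Let $a$ be the essential supremum of $\psi$ on $(0,\lambda)$, and let $b$ be its essential infimum on $(\lambda,1)$. Since $\varrho_\psi$ is a continuous increasing function of $\psi$, we have $a<b$ and
$$
g(z)\le\int_0^1\big(g(b-\psi(s))-g(a-\psi(s))\big)\,ds\le g(b-a).
$$
The second inequality holds because $\psi(s)\notin(a,b)$, and $g$ is odd and concave on $[0,\infty)$. So $b-a\ge z$. Lemma 2.2(ii) and (2) give $I(\psi)\ge c_Dy^2>r^2$, a contradiction.

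For the $N$ so found, $S_N<y$ also in a neighbourhood of the compact set $\mathcal W(B_r)$. By Theorem 3.2(i), for large $n$,
$$
P_H\big(S_{N_n}(W_n)\ge y\big)\le P_H\big(S_N(W_n)\ge y\big)\le e^{-a_nr^2/2}. \tag{7}
$$

By Dehling and Taqqu (1989), the maximum in the definition of $F_n$ is $O_P(d_n)$ at $x=\xi$. Integration by parts then gives $\|W_n-g(h)\phi_\tau\|_\infty=O_P(d_n/n)=o_P(1/N_n)$ under $A_{\tau,h}$. Taking $\lambda=\tau$, we obtain
$$
S_{N_n}(W_n)\ge\big(\tau(1-\tau)\big)^{D/2}|h|-o_P(1).
$$
With (7), this shows that $\mathrm e_n(\pi_n)\ge h^2I_1(\tau)-o_P(1)$. Theorem 2.4(ii) gives the reverse inequality. $\square$

## 5. Efficiency of the Wilcoxon Change-Point Test and the CUSUM Test for LRD Data

The variance of $\lambda Z(1)-Z(\lambda)$ is
$$
\sigma^2(\lambda)=\lambda(1-\lambda)\big(\lambda^{1-D}+(1-\lambda)^{1-D}-1\big).
$$
Both factors are largest at $\lambda=1/2$, and $\sigma^2(1/2)=(2^D-1)/4$. Put
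$$
w_\lambda=\frac{1_{(\lambda,1]}}{1-\lambda}-\frac{1_{[0,\lambda]}}\lambda,\qquad
I_0(\lambda)=\frac1{\langle w_\lambda,Kw_\lambda\rangle}=\frac{\lambda^2(1-\lambda)^2}{\sigma^2(\lambda)} .
$$
The Wilcoxon statistic leads to the variational problem
$$
Q(\lambda,z)=\min\{I(\psi):\ z_\lambda(\psi)\ge z\},\qquad
z_\lambda(\psi)=g^{-1}\Big(\frac{\mathcal W\psi(\lambda)}{\lambda(1-\lambda)}\Big),
$$
where $0<\lambda<1$ and $z>0$. The function $z1_{(\lambda,1]}$ is admissible. Hence $Q(\lambda,z)\le z^2I_1(\lambda)$, and the minimum is attained by compactness. A minimizer satisfies $z_\lambda(\psi)=z$, since otherwise it could be multiplied by a factor smaller than 1.

**Proposition 5.1.** *(i) Every minimizer satisfies $\psi(s)\le\psi(t)$ for almost all $s<\lambda<t$.*

*(ii) The ratio $Q(\lambda,z)/z^2$ is strictly increasing in $z$, and*
$$
I_0(\lambda)<\frac{Q(\lambda,z)}{z^2}<I_1(\lambda).
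$$

*(iii) The ratio tends to $I_0(\lambda)$ as $z\to0$. If $\lambda_j\to\lambda$ and $z_j\to\infty$, then $Q(\lambda_j,z_j)/z_j^2\to I_1(\lambda)$.*

*Proof.* (i) Let $u\in\dot H$ be a minimal extension of $\psi$, and fix $\theta\in(\lambda/2,(1+\lambda)/2)$. Define $u^\theta(t)$ as the larger of $u(t)$ and $u(2\theta-t)$ if $t>\theta$, and as the smaller if $t<\theta$. This operation keeps the even part of $u$ about $\theta$. It replaces the odd part $o$ by $|o(t)|\operatorname{sgn}(t-\theta)$. Therefore
$$
\mathcal E(u)-\mathcal E(u^\theta)=4C_D\iint_{s,t>\theta}\Big(|t-s|^{D-2}-(t+s-2\theta)^{D-2}\Big)\big(|o(s)o(t)|-o(s)o(t)\big)\,ds\,dt\ge0 .
$$

If $\theta\ge\lambda$, the operation lowers the values on $(0,\lambda)$, rearranges those on $(\lambda,2\theta-\lambda)$, and raises those on $(2\theta-\lambda,1)$. If $\theta\le\lambda$, it lowers the values on $(0,2\theta-\lambda)$, rearranges those on $(2\theta-\lambda,\lambda)$, and raises those on $(\lambda,1)$. In both cases $z_\lambda(u^\theta)\ge z$.

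This inequality is strict if $u(s)>u(2\theta-s)$ on a set of positive measure of $s\in(0,\lambda)$ with $2\theta-s\in(\lambda,1)$. In that case $u^\theta$ would be a minimizer with $z_\lambda(u^\theta)>z$, which is impossible. The midpoint of any pair $0<s<\lambda<t<1$ lies in the stated range of $\theta$, so Fubini's theorem proves (i).

(ii) Let $\Delta=\psi(t)-\psi(s)$, with $(s,t)$ uniformly distributed on $(0,\lambda)\times(\lambda,1)$. Then $\Delta\ge0$ by (i), and $Eg(\Delta)=g(z)$. Jensen's inequality and (1) give
$$
z\le E\Delta=\langle w_\lambda,\psi\rangle\le\sqrt{I(\psi)/I_0(\lambda)} .
$$
Thus $Q(\lambda,z)\ge z^2I_0(\lambda)$.

Next, $\Delta$ is not constant. If it were, then $\psi=z1_{(\lambda,1]}$, and the derivative of $z_\lambda$ at $\psi$ in a direction $\chi\in\mathcal H$ would be $\langle w_\lambda,\chi\rangle$. By minimality, $\psi$ would be a multiple of the element of $\mathcal H$ that represents this functional, namely $Kw_\lambda$. But $Kw_\lambda$ is continuous and $\psi$ is not.

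For $0<c<1$, the function $y\mapsto g(cg^{-1}(y))$ is strictly convex on $[0,\frac12)$, because its derivative at $y=g(x)$ equals $c\,e^{(1-c^2)x^2/4}$. Jensen's inequality gives $Eg(c\Delta)>g(cz)$, that is, $z_\lambda(c\psi)>cz$. Hence $Q(\lambda,cz)<c^2Q(\lambda,z)$. This proves strict monotonicity, which makes both bounds strict.

(iii) For $\chi=Kw_\lambda$ we have $z_\lambda(c\chi)/c\to\langle w_\lambda,\chi\rangle$ as $c\to0$. Also $I(\chi)=\langle w_\lambda,\chi\rangle=1/I_0(\lambda)$. This gives the first limit.

For the second, let $z_j\psi_j$ be a minimizer for $(\lambda_j,z_j)$. Then $I(\psi_j)\le I_1(\lambda_j)$. Every subsequence thus has a further subsequence along which $\psi_j\to\psi$ in $L^2_0$, with $I(\psi)\le\liminf I(\psi_j)$. For $0<\epsilon<1$, the constraint shows that the proportion of pairs $s<\lambda_j<t$ with $\psi_j(t)-\psi_j(s)\le1-\epsilon$ is at most
$$
\frac{\Phi(-z_j/\sqrt2)}{\Phi(-(1-\epsilon)z_j/\sqrt2)}\longrightarrow0 .
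$$
So $\psi(t)-\psi(s)\ge1$ for almost all $s<\lambda<t$. Lemma 2.2(ii) gives $I(\psi)\ge I_1(\lambda)$. $\square$

We also consider the Wilcoxon statistic on the probit scale,
$$
V_n=\sup_{\eta\le\lambda\le1-\eta}\lambda(1-\lambda)\,g^{-1}\Big(\frac{|W_n(\lambda)|}{\lambda(1-\lambda)}\Big).
$$
It does not involve $D$. By (5), it has the same null limit and the same local power as $\sup_{\eta\le\lambda\le1-\eta}|C_n(\lambda)|$.

**Theorem 5.2.** *Consider the alternative $A_{\tau,h}$ with $h\ne0$ and $0<\tau<1$.*

*(i) (Known location.) The statistics $|W_n(\tau)|$ and $|C_n(\tau)|$ have slopes $Q(\tau,|h|)$ and $h^2I_0(\tau)$. The Bahadur efficiency of the first with respect to the second increases strictly with $|h|$, from 1 to $(I_1(\tau)/I_0(\tau))^{1/D}$.*

*(ii) (Unknown location.) The CUSUM test and the Wilcoxon change-point test have slopes*
$$
s_C=\frac{4\tau^2(1-\tau)^2h^2}{2^D-1},\qquad
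s_W=\min\{Q(\lambda,z):\ \lambda(1-\lambda)g(z)\ge\tau(1-\tau)g(|h|)\}.
$$
*As $h\to0$, $s_W/s_C\to1$. If $\tau=1/2$, then $s_W>s_C$ for every $h$, and $s_W$ is asymptotic to the optimal slope $h^2I_1(1/2)$ as $|h|\to\infty$. If $\tau\neq1/2$, then $s_W$ is bounded in $h$.*

*(iii) For every $\tau\in[\eta,1-\eta]$ and every $h\ne0$, the statistic $V_n$ has a slope $s_V>s_C$.*

*Proof.* By symmetry we may take $h>0$.

*Step 1: the CUSUM slopes.* Under $H$, the variables $C_n(\lambda)$ are centered Gaussian. By Lemma 2.1, $a_n\operatorname{Var}C_n(\lambda)\to\sigma^2(\lambda)$ uniformly in $\lambda$. There are at most $n$ distinct variables, and $\log n=o(a_n)$. Hence, for $y_n\to y>0$,
$$
\mathrm e_n\big(P_H(|C_n(\tau)|\ge y_n)\big)\to\frac{y^2}{\sigma^2(\tau)},\qquad
\mathrm e_n\big(P_H(\|C_n\|_\infty\ge y_n)\big)\to\frac{y^2}{\sigma^2(1/2)} .
$$
Under the alternative, both statistics converge in probability to $\tau(1-\tau)h$. This gives their slopes.

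*Step 2: the rank slopes.* Write any of the three rank statistics as $S(W_n)$. The functional $S$ is continuous at every point of the range of $\mathcal W$. For $y>0$ put
$$
R(y)=\min\{I(\psi):S(\mathcal W\psi)\ge y\}.
$$
We claim that, if $R(y)<\infty$ and $y_n\to y$, then
$$
\mathrm e_n\big(P_H(S(W_n)\ge y_n)\big)\to R(y). \tag{8}
$$
If $r^2<R(y)$, then $S\le y-\epsilon$ in a neighbourhood of the compact set $\mathcal W(B_r)$, for some $\epsilon>0$. So Theorem 3.2(i) shows that the lower limit in (8) is at least $R(y)$.

Conversely, a minimizer $\psi$ for $R(y)$ is, up to sign, a minimizer for some $Q(\lambda,z)$. By Proposition 5.1(i), $S(\mathcal W(c\psi))>y$ for every $c>1$. Theorem 3.2(ii) bounds the upper limit in (8) by $c^2R(y)$. This proves (8).

Under the alternative, Theorem 3.2(i) with small $r$ shows that $W_n\to g(h)\phi_\tau$ in probability. So $|W_n(\tau)|$ and $\|W_n\|_\infty$ converge to $\tau(1-\tau)g(h)$. Now (8) gives the stated slopes, and (i) follows from Proposition 5.1.

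Concavity gives $g^{-1}(cg(h))\le ch$ for $0\le c\le1$. Applied with $c=\phi_\tau(\lambda)/(\lambda(1-\lambda))$, this shows that $V_n\to\tau(1-\tau)h$, the supremum being attained at $\lambda=\tau$. Hence
$$
s_V=\min_{\eta\le\lambda\le1-\eta}Q\Big(\lambda,\frac{\tau(1-\tau)h}{\lambda(1-\lambda)}\Big).
$$

*Step 3: comparison.* Proposition 5.1(ii) gives
$$
Q(\lambda,z)>z^2I_0(\lambda)\ge\frac{\big(\lambda(1-\lambda)z\big)^2}{\sigma^2(1/2)}. \tag{9}
$$
As the minimum defining $s_V$ is attained, this proves (iii).

Let $\tau=1/2$, and let $(\lambda,z)$ attain $s_W$. By concavity,
$$
g\big(4\lambda(1-\lambda)z\big)\ge4\lambda(1-\lambda)g(z)\ge g(h).
$$
So $\lambda(1-\lambda)z\ge h/4$, and (9) gives $s_W>s_C$. The constraint also forces $z\ge h$, and $\lambda\to1/2$ as $h\to\infty$. Since $s_W\le Q(1/2,h)$, Proposition 5.1(iii) yields $s_W\sim h^2I_1(1/2)$.

For general $\tau$, the choice $\lambda=1/2$ gives
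$$
s_W\le Q\Big(\tfrac12,\ g^{-1}\big(4\tau(1-\tau)g(h)\big)\Big).
$$
This is bounded in $h$ if $\tau\ne1/2$. By Proposition 5.1(iii), it is asymptotic to $s_C$ as $h\to0$. The matching lower bound as $h\to0$ follows from (9) and $g(z)\le g'(0)z$. $\square$

**Remark 5.3.** (i) Under long memory, a false alarm is caused by a slow excursion of the noise. Such an excursion produces a given difference of means most cheaply when it is uneven. Because $g$ is concave, the Wilcoxon statistic gives uneven excursions less weight. This is why it has the smaller p-value.

(ii) The boundedness of $s_W$ for $\tau\ne1/2$ agrees with the simulations of Dehling, Rooch and Taqqu (2017), where the Wilcoxon test is weaker for large, early shifts. Part (iii) of the theorem shows that the cause is the scale on which different values of $\lambda$ are compared. The use of ranks is not responsible.

## 6. Efficiency of Rank Tests and the CUSUM Test for IID Data

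Theorems 4.1 and 5.2 have no counterpart for independent data. We recall the elementary reason. Let the $\xi_i$ be i.i.d. standard normal, so that $a_n=n$.

**Proposition 6.1.** *At $A_{\tau,h}$, the CUSUM test has slope $4\tau^2(1-\tau)^2h^2$, while no rank test has a slope larger than $2\log2$. Hence the Bahadur efficiency of every rank test with respect to the CUSUM test tends to 0 as $|h|\to\infty$.*

*Proof.* Step 1 of the previous proof applies with $D=1$. Put $k=[n\tau]$. Under the alternative, the law of the rank vector is invariant under permutations within each of the two segments. Each rank vector therefore has probability at most $1/(k!(n-k)!)\le2^n/n!$. Under $H$ it has probability $1/n!$. So the p-value of a rank test satisfies $P_{A_{\tau,h}}(\pi_n\le u)\le2^nu$ for all $u$. $\square$

## 7. Numerical Values

For estimating a constant mean of LRD Gaussian data, the sample mean has asymptotic efficiency above $0.98$; see Adenstedt (1974) and Samarov and Taqqu (1988). For detecting a change, unweighted means can be far from efficient. At $\tau=1/2$, the ratio of the CUSUM slope to the optimal slope is
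$$
e_D=\frac{I_0(1/2)}{I_1(1/2)}=\frac{4^{D-1}D\,\Gamma(\frac{1+D}2)^2\,\Gamma(3-D)\sin(\pi D/2)}{2^D-1},
$$
and $e_D\sim\pi^2D/(4\log2)$ as $D\to0$.

| Hurst parameter | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|
| $D$ | 0.8 | 0.6 | 0.4 | 0.2 |
| $e_D$ | 0.979 | 0.910 | 0.772 | 0.510 |
| $e_D^{-1/D}$ | 1.03 | 1.17 | 1.91 | 29.1 |

The last row is the factor by which the CUSUM test needs more observations than the rank tests of Section 4, for any fixed central shift. It is also the limit, for large central shifts, of the Bahadur efficiency of the Wilcoxon change-point test with respect to the CUSUM test. These values are asymptotic, and we have not studied finite samples.
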